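\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{On the two phases of simplicial gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Simplicial quantum gravity in dimension $3$ or $4$ is a weighted sum over all triangulated spheres. Simulations have shown since the early 1990s that it has a branched polymer phase and a crumpled phase. We prove that two such phases exist, assuming only that the sum converges somewhere, that is, that there are exponentially many spheres with $N$ facets. The main results are:
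\begin{compactitem}[--]
\item At weak coupling the model is a branched polymer, with susceptibility exponent $\frac12$.
\item At strong coupling the susceptibility stays finite at the critical point, and the two-point function still decays exponentially there.
\item For connected sums of locally constructible $3$-spheres, the branched polymer phase exists without any assumption.
\item In a prime $3$- or $4$-sphere, all but $12g_2$ of the vertex links are bipyramids.
\end{compactitem}
\end{abstract}

\section{Introduction}

The theory of dynamical triangulations replaces the integral over all metrics on the $d$-sphere by a sum over simplicial $d$-spheres made of equilateral simplices; see \cite{ADJ}. The action of a sphere is a linear combination of its number $N$ of facets and its number $f_{d-2}$ of $(d-2)$-faces. If $n$ is the number of vertices, then $f_1=n+N$ for $d=3$, and $f_2=2n+2N-4$ for $d=4$. In these two dimensions the partition function thus takes the form
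\[
Z(x,y)\ =\ \sum_{S}x^{n(S)}y^{N(S)}\ =\ \sum_N Z_N(x)\,y^N ,
\]
where $S$ runs over all rooted simplicial $d$-spheres. The parameter $\log x$ is proportional to the inverse of the bare Newton constant: Large $x$ is ``weak coupling'', and small $x$ is ``strong coupling''.

The first thing to ask about this sum is whether it converges. It does so for small $y$ if the following holds, and otherwise it diverges for all $x,y>0$.
\begin{quote}
(E)\quad \emph{There is a constant $C$ such that for all $N$ there are at most $C^N$ combinatorial types of simplicial $d$-spheres with $N$ facets.}
\end{quote}
Whether (E) holds was also asked by Gromov \cite{Gromov}; Durhuus and Pavelka \cite{DP} give a recent account. Durhuus and Jonsson \cite{DJ} obtained a convergent model by restricting the sum to the ``locally constructible'' (LC) $3$-spheres. Benedetti and Ziegler \cite{BZ} characterized the LC spheres, and extended the exponential bound for them to all dimensions.

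This paper is about the question that comes next. Let $y_c=y_c(x)$ be the radius of convergence of $Z(x,\cdot)$. A continuum limit can only arise as $y$ tends to $y_c$, where large spheres take over. What happens there? In simulations \cite{AM,ABKV,AJ} one sees two different answers. At weak coupling the spheres look like trees (``branched polymers''), and the \emph{susceptibility} $\partial Z/\partial y$ diverges like $(y_c-y)^{-1/2}$. At strong coupling they are ``crumpled'', and the susceptibility stays finite. To our knowledge, neither behavior has been proved at any finite coupling. What is understood is the limit $x=\infty$, where only the stacked spheres survive (see Gabrielli \cite{Gabrielli}). For colored triangulations, Gurau and Ryan \cite{GR} treat the analogous limit, and Gurau and Schaeffer \cite{GS} the expansion around it, one order at a time.

Why should there be two phases? Cutting a sphere along all its missing facets decomposes it into a tree of \emph{prime} spheres. A large sphere may be large because this tree is large, or because one of the primes is. This mechanism goes back to Durhuus, Fr\"ohlich and Jonsson \cite{DFJ} for random surfaces, and it is the basis of the mean field picture of Bialas et al.\ \cite{BBPT}. To decide which alternative occurs, we have to overcome two difficulties:
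\begin{compactenum}[(i)]
\item At weak coupling, primes are penalized only through the face number $g_2$. But there are arbitrarily large primes with $g_2=1$, and a classification is known only for very small $g_2$ \cite{NN,Zheng}.
\item At strong coupling, one wants to merge small spheres into a large one with fewer vertices. But two neighborly spheres cannot be glued along a ball with more than $d+1$ vertices without creating double edges.
\end{compactenum}

\smallskip
Let $\Gamma_r(x,y)$ be the \emph{two-point function}: the sum $Z(x,y)$, with each sphere weighted in addition by the number of its facets at distance $r$ from the root in the dual graph.

\begin{mainthm}[Theorems~\ref{thm:weak} and~\ref{thm:strong}]\label{main:phases}
Let $d\in\{3,4\}$, and assume {\rm(E)}. There are constants $0<x_0<x_1<\infty$ and $c>0$ with the following properties.
\begin{compactenum}[\rm(1)]
\item For $x\ge x_1$, one has $Z_N(x)\sim c(x)\,N^{-3/2}\,y_c^{-N}$ with $c(x)>0$, where $N$ is even if $d=4$. A random sphere with $N$ facets has only prime factors of size $O(\log N)$, and its tree of prime factors converges after rescaling to the Brownian continuum random tree.
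\item For $x\le x_0$, one has
\[
\Gamma_r(x,y_c)\le x^{-4}\big(c\,x^{1/36}\big)^r\qquad\text{and}\qquad Z_N(x)=O\big(N^{-a(x)}\,y_c^{-N}\big),
\]
where $a(x)\to\infty$ as $x\to0$. The susceptibility is finite at $y_c$.
\end{compactenum}
\end{mainthm}

So if the model exists at all, then its critical behavior changes at some coupling between $x_0$ and $x_1$. At strong coupling the correlation length stays bounded up to the critical point, which rules out a continuum limit in the usual sense. In the locally constructible setting, the first half needs no hypothesis.

\begin{mainthm}[Theorem~\ref{thm:weak}]\label{main:LC}
If the sum is restricted to the connected sums of LC $3$-spheres, then part {\rm(1)} of Main Theorem~\ref{main:phases} holds unconditionally.
\end{mainthm}

Difficulty (i) is resolved by the following stability version of the Lower Bound Theorem. It does not depend on (E) either.

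\begin{mainthm}[Theorem~\ref{thm:structure}]\label{main:structure}
Let $d\in\{3,4\}$, and let $S$ be a prime $d$-sphere other than the boundary of a simplex. Then for all but at most $12\,g_2(S)-2$ vertices of $S$, the link is a bipyramid over the boundary of a $(d-1)$-simplex.
\end{mainthm}

The exceptional vertices determine $S$ up to the lengths of $O(g_2)$ ``chains''. The closest earlier results are Swartz's theorem \cite{Swartz} that only finitely many PL types occur for each value of $g_2$, and the decomposition of colored triangulations into schemes and chains in \cite{GS}. Our proof uses Kalai's rigidity method \cite{Kalai}; the idea of collecting stresses at a stable set of vertices is taken from Chudnovsky and Nevo \cite{CN}. That the bound is \emph{linear} in $g_2$ is what allows us to sum over all values of $g_2$ at a finite coupling.

Difficulty (ii) is resolved by gluing very many spheres at once to a common ``hub'', in such a way that each of them shares many vertices with the others, but at most two with any single one.

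Let us be clear about what is not proved here. We do not prove (E). We do not determine the number or the order of the transitions between $x_0$ and $x_1$. We also do not know whether part (2) holds for connected sums of LC spheres.

\subsection{Definitions and Notations}

\subsubsection{Spheres}
Throughout, $d\in\{3,4\}$. A \emph{$d$-sphere} is a simplicial complex homeomorphic to $S^d$. In these dimensions all links are PL spheres. \emph{Ridges} are faces of dimension $d-1$. The \emph{dual graph} has the facets as nodes and the ridges as arcs. A sphere is \emph{rooted} by choosing a facet and an ordering of its vertices; rooted spheres are counted up to isomorphism. We write
\[
g(S)\ :=\ g_2(S)\ =\ f_1-(d+1)n+\tbinom{d+2}{2}.
\]
The Dehn--Sommerville equations give
\begin{equation}\label{eq:DS}
N-1\ =\ d\,(n-d-1)+1+(d-2)\,g .
\end{equation}
We write $\partial\Delta^{k}$ for the boundary of the $k$-simplex, $C_k$ for the cycle of length $k$, and $*$ for the join.

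\subsubsection{Prime factors}
A \emph{missing facet} of a $k$-sphere is a set of $k+1$ vertices that is not a face, although all its proper subsets are. A sphere without missing facets is \emph{prime}. Cutting $S$ along a missing facet and filling it in on both sides writes $S$ as a connected sum $S_1\#S_2$. The summands are homotopy spheres, and hence spheres (for $d=4$ by Freedman \cite{Freedman}). We have $g(S)=g(S_1)+g(S_2)$. Every other missing facet of $S$ lies in one of the summands, since its vertices are pairwise adjacent. So cutting along all of them decomposes $S$ canonically into a tree of \emph{prime factors}.

\subsubsection{Rigidity}
A graph is \emph{$k$-independent} if a generic embedding of it into $\R^k$ carries no nonzero equilibrium stress, and \emph{$k$-dependent} otherwise. We use three standard facts.
\begin{compactitem}[--]
\item A graph with $m\ge k$ vertices and more than $km-\binom{k+1}2$ edges is $k$-dependent.
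\item A graph is $k$-independent if and only if the cone over it is $(k+1)$-independent \cite{Whiteley}.
\item The stresses of the graph of a $d$-sphere $S$, embedded generically into $\R^{d+1}$, form a vector space of dimension $g(S)$ \cite{Kalai}. In particular $g(S)\ge0$.
\end{compactitem}

\subsubsection{LC spheres}
A $3$-sphere is \emph{LC} if it can be obtained from a tree of tetrahedra by repeatedly identifying two boundary triangles that share an edge. We need two results from \cite{BZ}. There are at most exponentially many LC $3$-spheres with $N$ facets \cite[Thm.~4.4]{BZ}. A $3$-sphere is LC if and only if for some spanning tree $T$ of its dual graph, the complex $K^T$ formed by the triangles not in $T$ is collapsible \cite[Cor.~2.11]{BZ}.

\section{On Spheres with Few Edges}

Call a vertex \emph{regular} if its link is a bipyramid $\{u,w\}*\partial F$, where $F$ is a set of $d$ vertices. The vertices $u,w$ are its \emph{poles}, and $F$ is its \emph{equator}. For $d=3$, the regular vertices are those of degree $5$.

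\begin{thm}\label{thm:structure}
Every prime $d$-sphere $S\ne\partial\Delta^{d+1}$ satisfies $g(S)\ge1$ and has at most $12\,g(S)-2$ vertices that are not regular.
\end{thm}

\begin{proof}
We treat $d=3$ first and then $d=4$, each by induction on $g(S)$. If all vertex links of $S$ are prime, the claim is Proposition~\ref{prop:base}. Otherwise it follows from Proposition~\ref{prop:step}.
\end{proof}

\subsection{Spheres whose links are prime}

\begin{lemma}\label{lem:stable}
Let $I$ be a set of pairwise non-adjacent vertices of a $d$-sphere $S$. If the link of each $v\in I$ is prime and different from $\partial\Delta^d$, then $g(S)\ge|I|$.
\end{lemma}

\begin{proof}
Let $G_v$ be the graph that $S$ induces on the neighbors of $v$. Suppose first that $G_v$ is $d$-dependent for all $v\in I$. Choose a minimal $d$-dependent subgraph $Q$ of $G_v$. The cone $v*Q$ is $(d+1)$-dependent. The graph $Q$ itself is $(d+1)$-independent, because for any vertex $w$ of $Q$ it is a subgraph of the cone with apex $w$ over the $d$-independent graph $Q-w$. So $v*Q$ carries a stress in $\R^{d+1}$ that is nonzero on some edge at $v$. This stress vanishes on all edges at the other vertices of $I$. We obtain $|I|$ linearly independent stresses, as required.

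For $d=4$ this is the only case. Indeed, by Theorem~\ref{thm:structure} for $d=3$, each of the links has $g\ge1$, so its graph is $4$-dependent.

For $d=3$ we use induction on $|I|$. Suppose that $G_v$ is $3$-independent for some $v\in I$. The link $\Lambda$ of $v$ has $m$ vertices and $3m-6$ edges, so $G_v$ has no edges other than those of $\Lambda$. As $\Lambda\ne\partial\Delta^3$, it has a vertex $u$ of degree $k\ge4$. Let $D$ be the disc formed by the triangles of $\Lambda$ that avoid $u$, and replace the star of $v$ by $u*D$. Since $\Lambda$ is prime, no interior edge of $D$ joins two boundary vertices of $D$. Hence every interior face of $u*D$ contains an edge from $u$ to an interior vertex of $D$, and this is not an edge of $S$. So the result is a simplicial sphere $S'$. It has one vertex and $k+1$ edges less than $S$, whence $g(S')=g(S)-(k-3)<g(S)$. The other vertices of $I$ keep their links and remain non-adjacent, so $g(S')\ge|I|-1$.
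\end{proof}

\begin{proposition}\label{prop:base}
If $S\ne\partial\Delta^{d+1}$ and all its vertex links are prime, and $S$ is prime, then $g(S)\ge1$ and $n(S)\le12\,g(S)-2$.
\end{proposition}

\begin{proof}
No vertex link is $\partial\Delta^d$: Its vertex set would be a missing facet of $S$, or else a facet, in which case $S=\partial\Delta^{d+1}$. So Lemma~\ref{lem:stable} applies to every stable set. This gives $g\ge1$, and by Tur\'an's theorem
\[
g\ \ge\ \frac{n^2}{2f_1+n}\ \ge\ \frac{n^2}{11n+2g-20}\,,
\]
that is, $n(n-11g)\le2g^2-20g$. If $n\ge12g-1$, the left-hand side is at least $(12g-1)(g-1)$, which exceeds the right-hand side.
\end{proof}

\subsection{Opening a missing ridge}

\begin{proposition}\label{prop:step}
Let $S$ be a prime $d$-sphere with a vertex link that is not prime. If Theorem~\ref{thm:structure} holds for all $d$-spheres with smaller $g$, then it holds for $S$.
\end{proposition}

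\begin{proof}
Let $F$ be a missing facet of $\lk v$. It splits $\lk v$ into two balls $D^+,D^-$ with common boundary $\partial F$. The set $F$ is not a face of $S$, since otherwise $F\cup\{v\}$ would be a missing facet. So we may replace the star of $v$ by
\[
v^+*(D^+\cup F)\ \cup\ v^-*(D^-\cup F),
\]
where $v^+,v^-$ are new vertices. The resulting sphere $S'$ has one vertex and $d$ edges more than $S$. Thus $g(S')=g(S)-1$, and in particular $g(S)\ge1$.

We claim that every missing facet $\tau$ of $S'$ contains $F$. Suppose not. At most one of $v^\pm$ lies in $\tau$, and renaming it $v$ turns $\tau$ into a set whose proper subsets are faces of $S$. As $S$ is prime, this set is a facet of $S$. If it avoids $v$, it is a facet of $S'$. Otherwise we have, say, $\tau=v^+*t$, where $t$ is a facet of $\lk v$ with $\partial t\subset D^+$. Since $t\neq F$, this forces $t\in D^+$, and again $\tau$ is a facet of $S'$. This proves the claim.

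Consequently each prime factor $S_i$ of $S'$ contains the ridge $F$. Let us call the two vertices that extend $F$ to a facet of $S_i$ the \emph{apices} of $S_i$. A vertex of $S$ outside $F$ is then of one of two kinds.
\begin{compactitem}[--]
\item It lies in only one factor, is not an apex, and has the same link in that factor as in $S$. This factor is not $\partial\Delta^{d+1}$.
\item It arises by identifying two apices, and its link in $S$ is the connected sum of their links along $F$. If both apices belong to copies of $\partial\Delta^{d+1}$, the vertex is regular.
\end{compactitem}
Summing over the factors $S_i\ne\partial\Delta^{d+1}$, we find that $S$ has at most
\[
d+\sum_i\big(2+(12\,g(S_i)-2)\big)\ =\ d+12\,(g(S)-1)\ \le\ 12\,g(S)-2
\]
vertices that are not regular.
\end{proof}

\subsection{Chains}

A \emph{chain of length $m\ge1$} in $S$ is a subcomplex $Q*\partial F$, where $Q$ is a path $v_0v_1\cdots v_{m+1}$ and $|F|=d$. It is a ball with boundary $\{v_0,v_{m+1}\}*\partial F$, and its \emph{inner vertices} $v_1,\dots,v_m$ are regular. We may replace a chain by one of any other length $m'\ge1$. The result is again a simplicial sphere, with the same value of $g$.

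\begin{cor}\label{cor:chains}
Let $S$ be a prime $d$-sphere that is neither $\partial\Delta^{d+1}$ nor a join $C_k*\partial\Delta^{d-1}$. Then the regular vertices of $S$ are the inner vertices of at most $61\,g(S)$ chains with disjoint interiors.
\end{cor}

\begin{proof}
Let $v$ be regular, with poles $u,w$ and equator $F$. We show that no $a\in F$ is regular. Otherwise the link of $a$ is a bipyramid on the vertices $v,u,w$ and $F-a$. If its poles are $u,w$, then $F-a$ is a face of this link, and $F\cup\{v\}$ is a missing facet of $S$. The only other pair of vertices that can be non-adjacent in $\lk a$ is $\{b,c\}$, in the case where $d=3$ and $F=\{a,b,c\}$. Then $abuw$ and $acuw$ are facets of $S$. All four triangles of $bcuw$ lie in $S$, so this is a facet too. Together with the six facets at $v$ these form $C_3*C_3$, which we have excluded.

So two adjacent regular vertices are poles of each other, and they have the same equator. Hence the regular vertices induce a disjoint union of paths and cycles. A cycle would give a subcomplex $C_k*\partial F$, which would be all of $S$; for the same reason the two outer poles of each path are distinct. Thus each path is the inner part of a chain. Different chains share no facet, since their inner vertices are not adjacent.

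If there are $m$ regular vertices, forming $p$ paths, then $(d+2)m-(m-p)$ edges contain a regular vertex. This number is at most $f_1\le(d+1)n+g$. Therefore $p\le(d+1)(n-m)+g\le61g$.
\end{proof}

\section{On the Weak Coupling Phase}

For a class $\mathcal C$ of spheres, let $Z_N(x)$ and $y_c(x)$ be defined by summing over $\mathcal C$ only. A \emph{random sphere} is a rooted member $S$ of $\mathcal C$ with $N$ facets, chosen with probability proportional to $x^{n(S)}$. Its \emph{tree} has the prime factors as inner nodes, and the facets other than the root as leaves; each facet is attached to the prime factor that contains it.

\begin{thm}\label{thm:weak}
Let $\mathcal C$ be either
\begin{compactenum}[\rm(a)]
\item the class of all $d$-spheres, assuming {\rm(E)}, or
\item the class of all connected sums of LC $3$-spheres.
\end{compactenum}
There is an $x_1$ such that for every $x\ge x_1$ the following holds as $N\to\infty$, with $N$ even if $d=4$.
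\begin{compactenum}[\rm 1.]
\item $Z_N(x)\sim c(x)\,N^{-3/2}\,y_c(x)^{-N}$ for some $c(x)>0$, and $y_c$ is analytic at $x$.
\item With probability tending to $1$, all prime factors of a random sphere have $O(\log N)$ facets.
\item The tree of a random sphere, with distances divided by a constant times $\sqrt N$, converges in the Gromov--Hausdorff sense to the Brownian continuum random tree.
\end{compactenum}
\end{thm}

The proof occupies the next three subsections.

\subsection{Two properties of LC $3$-spheres}

Given a set $A$ of edges of a complex, its \emph{closure} is obtained by repeatedly adding the third edge of a triangle two of whose edges are present.

\begin{lemma}\label{lem:closure}
A $3$-sphere is LC if and only if its graph has a spanning tree whose closure contains all edges.
\end{lemma}

\begin{proof}
The complex $K^T$ contains all edges. If it is collapsible, then it collapses onto a spanning tree of the graph, and reading the collapse backwards gives the closure. Conversely, the edges together with one triangle for each step of the closure form a collapsible complex $Y$. The complement of $Y$ retracts onto the spanning subgraph $T$ of the dual graph formed by the triangles not in $Y$. By Alexander duality $T$ is a tree, and $Y=K^T$.
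\end{proof}

\begin{lemma}\label{lem:factors}
If a $3$-sphere $S=S_1\#S_2$ is LC, then so is $S_1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the missing facet, and let $\tau$ be a tree as in Lemma~\ref{lem:closure}. The set $\tau_2$ of those edges of $\tau$ that are not in $S_1$ induces a partition of the four vertices of $\Delta$, by connectivity. Replace $\tau_2$ by a forest of edges of $\Delta$ that induces the same partition. This yields a spanning tree $\tau_1$ of $S_1$. Let $A$ be its closure in $S_1$.

We show by induction that each edge of $S_1$ produced by the closure process of $\tau$ lies in $A$. The only step to check is one where a triangle outside $S_1$ produces an edge $uv$ of $\Delta$. Steps that use triangles of $S_2$ do not change the connected components of the set of present edges of $S_2$. So $u$ and $v$ are connected by edges of $\tau_2$ and by edges of $\Delta$ that were obtained earlier. Hence they are connected by edges of $\Delta$ that lie in $A$. Since all triangles of $\Delta$ belong to $S_1$, we get $uv\in A$.
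\end{proof}

\begin{lemma}\label{lem:pump}
There is a constant $L$ such that any chain in an LC $3$-sphere can be replaced by one of length at most $L$, keeping the sphere LC.
\end{lemma}

\begin{proof}
The boundary of a chain has five vertices and nine edges, whatever its length $m$. Consider a forest $\Phi$ of interior edges that connects each inner vertex to the boundary. Record the partition of the five boundary vertices induced by $\Phi$. Record also, for each set $A$ of boundary edges, which boundary edges lie in the closure of $\Phi\cup A$ within the chain, and whether this closure contains all edges of the chain. Let the \emph{type} of $m$ be the set of the records of all such forests.

Whether the criterion of Lemma~\ref{lem:closure} can be met depends on the chain only through its type. There are finitely many types, so all types that occur do so for some $m\le L$.
\end{proof}

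\subsection{Counting the primes}

In both cases of Theorem~\ref{thm:weak}, the class $\mathcal C$ consists of all connected sums of the members of some set $\mathcal P$ of primes. In case (b), Lemma~\ref{lem:factors} shows that $\mathcal P$ is the set of prime LC spheres. In both cases $\mathcal P$ contains the polytopal spheres $\partial\Delta^{d+1}$ and $C_3*\partial\Delta^{d-1}$.

\begin{proposition}\label{prop:primes}
There is a constant $A$ such that for all $g\ge1$,
\[
\sum_{S\in\mathcal P,\ g(S)=g}2^{-n(S)}\ \le\ A^g .
\]
\end{proposition}

\begin{proof}
The joins $C_k*\partial\Delta^{d-1}$ have $g=1$ and contribute less than $1$. For any other $S$, shorten the chains of Corollary~\ref{cor:chains} one at a time to length at most $L$. In case (a) we take $L=1$. In case (b) we use Lemma~\ref{lem:pump}, so that the result is LC.

By Theorem~\ref{thm:structure}, the resulting sphere $S_0$ has at most $(12+61L)g$ vertices. By \eqref{eq:DS} it has $O(g)$ facets. So there are $2^{O(g)}$ possibilities for $S_0$, by (E) in case (a) and by \cite[Thm.~4.4]{BZ} in case (b). To recover $S$ we mark one inner vertex in each chain of $S_0$, for which there are $2^{O(g)}$ choices, and specify the numbers $e_1,e_2,\ldots\ge0$ of vertices to be inserted there. The sum of $2^{-e_1-e_2-\cdots}$ over these numbers is at most $2^{61g}$.
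\end{proof}

\subsection{The tree of prime factors}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
With sums over rooted spheres, put
\[
P(u)=\sum_{S\in\mathcal P}x^{n(S)-d-1}u^{N(S)-1},\qquad
G(y)=y+\sum_{S\in\mathcal C}x^{n(S)-d-1}y^{N(S)-1}.
\]
The root of a sphere lies in a unique prime factor. Each other facet of this factor is either a facet of the sphere, or it is glued to the root of an arbitrary rooted member of $\mathcal C$. Rooted spheres have no automorphisms, so this gives
\begin{equation}\label{eq:tree}
G(y)\ =\ y+P(G(y)).
\end{equation}
By \eqref{eq:DS}, with $t:=xu^d$ we have
\[
P(u)\ =\ u\sum_{S\in\mathcal P}t^{\,n(S)-d-1}\,u^{(d-2)g(S)} .
\]
The only prime with $g=0$ is $\partial\Delta^{d+1}$, which contributes $ut$. A sphere has at most $(d+1)!\,N=O(n+g)$ rootings. So by Proposition~\ref{prop:primes}, the series converges whenever $|t|<\frac12$ and $|u|<\min(1,1/A)$.

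For $x$ large, the point $u_1=(3x)^{-1/d}$ lies in the interior of this domain. There we have $P'(u_1)\ge(d+1)/3>1$. Since $P'(0)=0$, there is a unique $u_c\in(0,u_1)$ with $P'(u_c)=1$, and $P$ is analytic in a disc of radius larger than $u_c$.

Equation \eqref{eq:tree} can be written as $G=y\,\varphi(G)$, where $\varphi(u)=1/(1-P(u)/u)$ has nonnegative coefficients. As $P(u_c)/u_c<P'(u_c)=1$, the function $\varphi$ is analytic beyond $u_c$, and $u_c\varphi'(u_c)=\varphi(u_c)$. The primes $\partial\Delta^{d+1}$ and $C_3*\partial\Delta^{d-1}$ contribute the exponents $d$ and $3d-2$ to $P(u)/u$. So $\varphi$ is aperiodic for $d=3$, and has period $2$ for $d=4$. The singular inversion theorem \cite[Sect.~VI.7]{FS} now gives the asymptotics in part 1, with $y_c=u_c-P(u_c)$. Since $P''(u_c)>0$, the implicit function theorem shows that $u_c$ and $y_c$ are analytic in $x$.

Write $P(u)=\sum_kP_ku^k$. The tree of a random sphere is a Galton--Watson tree with offspring distribution
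\[
p_0=y_c/u_c,\qquad p_k=P_k\,u_c^{k-1}\quad(k\ge1),
\]
conditioned to have $N-1$ leaves. This distribution has mean $P'(u_c)=1$ and an exponential tail. Part 3 is therefore the invariance principle for such trees \cite{Kortchemski,Rizzolo}. For part 2, note that the conditioning event has probability of order $N^{-3/2}$, and that on this event the tree has less than $2N$ nodes. For a large constant $b$, the probability that one of the first $2N$ nodes has more than $b\log N$ children is $o(N^{-3/2})$.
\end{proof}

\section{On the Strong Coupling Phase}

In this section we sum over all $d$-spheres.

\begin{thm}\label{thm:strong}
Assume {\rm(E)}. There is a constant $c\ge1$ such that whenever $q:=c\,x^{1/36}\le\frac12$,
\[
\Gamma_r(x,y_c)\le x^{-4}q^r\quad\text{for all }r\ge1,\qquad
Z_N(x)=O\big(N^{-\log_5(1/q)}\,y_c^{-N}\big).
\]
In particular, $\partial Z/\partial y$ is finite at $y=y_c$.
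\end{thm}

The proof has four steps:
\begin{compactenum}[1.]
\item we join any two facets by a dual path that meets many vertices;
\item we turn this path into a ball of standard shape, a ``fan'';
\item we construct a sphere with many fans and few vertices;
\item we glue a sphere into each of these fans, and count.
\end{compactenum}
Steps 1--3 do not use (E). All constants implied by $O(\cdot)$ in these steps are absolute.

\subsection{Paths that meet many vertices}

\begin{lemma}\label{lem:path}
Any two distinct facets $\sigma,\sigma'$ of a $d$-sphere are joined by a path $\sigma=\sigma_0,\sigma_1,\dots,\sigma_m=\sigma'$ in the dual graph, without repetitions, whose facets have together at least $(m+1)/18$ vertices.
\end{lemma}

\begin{proof}
Take a shortest edge path $a_0\cdots a_r$ from a vertex of $\sigma$ to a vertex of $\sigma'$. For $d=3$, let $\mathcal E$ be the set of the vertices $a_i$. For $d=4$, put $\rho_0=\sigma$ and $\rho_{r+1}=\sigma'$, and choose facets $\rho_i\supset\{a_{i-1},a_i\}$ for $1\le i\le r$. In $\lk a_i$ take a shortest edge path from a vertex of $\rho_i-a_i$ to a vertex of $\rho_{i+1}-a_i$. Let $\mathcal E$ be the set of all edges $a_ib$ with $b$ on the $i$-th of these paths.

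In both cases the link of each $e\in\mathcal E$ is a $2$-sphere. No vertex is adjacent to more than three vertices of a shortest path, so no vertex lies in more than nine of these links. The facets that contain a member of $\mathcal E$ form a connected subgraph of the dual graph, which includes $\sigma$ and $\sigma'$. Choose any path without repetitions from $\sigma$ to $\sigma'$ in this subgraph.

If $m_e$ of its facets contain $e$, they yield $m_e$ triangles of the $2$-sphere $\lk e$. By planarity these triangles have at least $m_e/2$ vertices. Since $\sum_em_e\ge m+1$, the claim follows.
\end{proof}

A \emph{marked sphere} is a rooted sphere $S$ together with a facet $\sigma'$ other than the root. For each marked sphere, fix a path from the root to $\sigma'$ as in Lemma~\ref{lem:path}. We call $K:=m+d+1$ the \emph{size} of the marking, and we let $k$ be the number of vertices that the path meets. Then
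\begin{equation}\label{eq:efficient}
k\ \ge\ K/18-1,\qquad\text{and $K$ exceeds the distance of $\sigma'$ from the root.}
\end{equation}

\subsection{From paths to fans}

\begin{definition}
A \emph{fan of size $K$} is a $d$-ball $\eta*Q$, where $\eta$ is a simplex with $d-1$ vertices and $Q$ is a path with $K$ vertices. The vertices of a fan are labeled, so that any two fans of the same size are canonically isomorphic.
\end{definition}

\begin{proposition}\label{prop:fan}
To each marked sphere $S$ of size $K$ one can assign a sphere $S''$ with a distinguished fan of size $K$, such that
\[
n(S'')=n(S)+K-k+(d-1),\qquad N(S'')\le N(S)+O(K),
\]
and such that each sphere with a fan is assigned to at most $2^{O(K)}$ marked spheres.
\end{proposition}

\begin{proof}
\emph{Unfolding the path.}
Glue disjoint copies of $\sigma_0,\dots,\sigma_m$ along the ridges $\sigma_{i-1}\cap\sigma_i$ only. This gives a stacked ball $B$, whose vertices we number $1,\dots,K$ in order of appearance, starting with the root. The natural map $\phi:B\to S$ is injective on the interior of $B$, which consists of the open facets and the open ridges just mentioned. Each vertex $j$ lies in a common facet with all its earlier neighbors.

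Call $j$ \emph{fresh} if $\phi(j)\ne\phi(i)$ for all $i<j$. There are $k$ fresh vertices. Let $B'$ be a copy of $B$ on vertices $j'$, where $j'=j$ if $j$ is fresh, and $j'$ is a new vertex otherwise. For the vertices $j$ that are not fresh, in increasing order, attach to $B'$ the cone with apex $j$ over the star of $j'$ in the current boundary. Each step keeps the complex a ball, and replaces $j'$ by $j$ in its boundary. We end with a ball $B^+\supset B'$ that has $\partial B^+=\partial B$ and $O(K)$ facets.

Remove the image of the interior of $B$ from $S$, and attach $B^+$ by means of $\phi|_{\partial B}$. The result $S'$ is homeomorphic to $S$. To see that it is a simplicial complex, consider an interior face $\tau$ of $B^+$.
\begin{compactitem}[--]
\item If $\tau$ has no new vertex, it is an interior face of $B'$ whose vertices are all fresh. It then takes the place of one of the removed faces of $S$.
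\item Otherwise, let $j$ be least such that $j'$ is a new vertex of $\tau$. Each vertex of $\tau$ that is not new is $j$, an earlier neighbor of $j$, or a fresh vertex later than $j$. On the set of all such vertices $\phi$ is injective. So $\tau$ has distinct vertices in $S'$, and it is determined by them.
\end{compactitem}
Thus $S'$ is a sphere with $n(S)+K-k$ vertices, and $B'$ is embedded in it as a subcomplex.

\emph{A flag of spanning spheres.}
There are subcomplexes $\Sigma_1\subset\dots\subset\Sigma_{d-1}=\partial B'$ such that $\Sigma_i$ is an $i$-sphere containing all $K$ vertices. This is clear for a single simplex. Suppose that we stack the next vertex $z$ onto a boundary ridge $t$. As the facets form a path, $t$ contains a vertex $j$ of degree $d$ (the latest one, or any vertex of $t$ in the first step). So $t$ contains all neighbors of $j$ except for one, say $w$. Choose an edge $ju$ of $\Sigma_1$ with $u\ne w$. For $d=4$, choose also a triangle $juu'$ of $\Sigma_2$ with $u'\ne w$. These faces lie in $t$. Replacing them by the cones with apex $z$ over their boundaries, we obtain the spheres for the larger ball.

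\emph{Inserting the fan.}
Replace $B'$ by the cone over its boundary, with a new apex $h_1$. The sphere now contains $h_1*\Sigma_{d-1}$. Suppose that it contains $h_1\cdots h_i*\Sigma_{d-i}$, where $i\le d-2$. By the Schoenflies theorem in dimensions $2$ and $3$, the sphere $\Sigma_{d-i-1}$ bounds a ball $D\subset\Sigma_{d-i}$. Replace the ball $h_1\cdots h_i*D$ by the cone over its boundary, with a new apex $h_{i+1}$. Then the sphere contains $h_1\cdots h_{i+1}*\Sigma_{d-i-1}$. After $d-1$ steps we reach a sphere $S''$ that contains $h_1\cdots h_{d-1}*\Sigma_1$. Deleting an edge from the cycle $\Sigma_1$ gives the fan. Only $O(K)$ facets were added.

\emph{Recovering $S$.}
We make all choices by a fixed rule that depends only on the numbered ball $B$. There are $2^{O(K)}$ possibilities for $B$ and its set of fresh vertices. These data determine the abstract ball that has replaced $B$. Its map to $S''$ is determined by the position of the fan, since its dual graph is connected. Putting $B$ back recovers $S$, its root, and $\sigma'$.
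\end{proof}

\subsection{A sphere with many fans}

\begin{proposition}\label{prop:hub}
For every $K\ge d+2$ there are arbitrarily large $M$ and $d$-spheres $H$ with fans $F_1,\dots,F_M$ of size $K$ such that
\begin{compactenum}[\rm(1)]
\item non-consecutive vertices of the path of a fan are not adjacent in $H$;
\item two fans share at most $d-2$ vertices, at most one of which lies on the path of either;
\item $n(H)\le(K/36+3)M$ and $N(H)=O(KM)$.
\end{compactenum}
\end{proposition}

\begin{proof}
Let $d=3$. We use a piece of the layered triangulation of a torus bundle (compare \cite{FH}), lifted to the plane. Put $u_0=(1,0)$, $u_1=(0,1)$ and $u_{j+1}=u_j+u_{j-1}$. These vectors are primitive and pairwise non-parallel. For $j\ge1$ and $p\in\mathbb Z^2$ consider the tetrahedron
\[
\tau_j(p)\ =\ \{p,\ p+u_j,\ p+u_{j+1},\ p+u_{j+2}\}.
\]
Viewed as parallelograms, the $\tau_j(p)$ with fixed $j$ tile the plane. Flipping their diagonals from direction $u_{j-1}$ to direction $u_{j+2}$ turns the periodic triangulation with edge vectors $u_{j-1},u_j,u_{j+1}$ into the one with edge vectors $u_j,u_{j+1},u_{j+2}$.

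Triangulate the square $[0,\ell]^2$ with edge vectors $u_0,u_1,u_2$. Close it up to a $2$-sphere with one extra vertex, and take the cone over this sphere. Then, for $j=1,\dots,144$ in turn, attach every $\tau_j(p)$ whose two triangles at the old diagonal lie in the current boundary. The new diagonal is never an edge already, so the complex remains a simplicial ball. All $\tau_j(p)$ with $p$ farther than some constant from the boundary of the square get attached. Finally, cone off the boundary. We obtain a sphere with $(\ell+1)^2+3$ vertices and $O(\ell^2)$ facets.

For each of the $72$ even values of $j$, cut the lattice lines of direction $u_j$ into \emph{runs} $a_1,\dots,a_K$ of consecutive points, $a_{i+1}=a_i+u_j$. Keep the runs that are far from the boundary of the square. Their total number is $M=(72-o(1))\,\ell^2/K$ as $\ell\to\infty$. For a run put $b_i=a_i+u_{j-1}$. Then
\[
\tau_{j-1}(a_i)=\{b_i,a_i,b_{i+1},a_{i+1}\},\qquad \tau_j(a_i)=\{a_i,b_{i+1},a_{i+1},b_{i+2}\}.
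\]
So the quadruples of consecutive terms of the sequence $b_1,a_1,\dots,b_K,a_K$ form a stacked ball in our sphere. Its boundary contains the cycle $a_1\cdots a_Kb_K\cdots b_1$. The balls of different runs have no facet in common. In each of them insert two new vertices $h_1,h_2$ as in the proof of Proposition~\ref{prop:fan}, using this cycle as $\Sigma_1$. This creates the fan $h_1h_2*(a_1\cdots a_K)$. Let $H$ be the resulting sphere.

Every edge of $H$ between lattice points is a primitive vector, which gives (1). Two runs have at most one point in common, which gives (2). We have $n(H)=(\ell+1)^2+3+2M$ and $N(H)=O(\ell^2+KM)$, which gives (3) for large $\ell$.

For $d=4$ take the suspension of $H$, and join all fans with the same suspension vertex.
\end{proof}

\subsection{Gluing and counting}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $x\le1$. By (E) we have $y_c\ge y_0$, for a constant $y_0>0$ that does not depend on $x$. Moreover $y_c\le1$, because the boundaries of cyclic polytopes have $n=o(N)$. Fix $K$ and $y<y_c$, and put
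\[
W_K(y)\ :=\ \sum x^{n(S)}y^{N(S)},
\]
where the sum runs over all marked spheres of size $K$.

Take $H$ as in Proposition~\ref{prop:hub}, and root it at a facet outside the fans. Given any $M$ marked spheres $S_1,\dots,S_M$ of size $K$, form the spheres $S_i''$ of Proposition~\ref{prop:fan}. For each $i$, remove the interior of $F_i$ from $H$ and the interior of the fan from $S_i''$, and identify the two boundaries. The result $X$ is a connected sum of spheres along balls, and so it is homeomorphic to $S^d$.

It is also a simplicial complex. Indeed, consider a face of $S_i''$ that does not belong to the fan. Either it has a vertex outside the fan, which occurs in no other part of $X$. Or it contains two non-consecutive vertices of the path of the fan. By (1) these are not adjacent in $H$, and by (2) they do not both belong to another fan.

The facets of $H$ outside the fans form a connected subgraph of the dual graph. To see this, note that by (2) no face of dimension $d-2$ lies in two fans, so a dual path through a fan can be rerouted along its boundary. Hence the rooted sphere $X$ determines how this part of $H$ sits in $X$. It thus determines each $S_i''$ with its fan. So each $X$ comes from at most $2^{O(KM)}$ tuples $(S_1,\dots,S_M)$.

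By Propositions~\ref{prop:fan} and~\ref{prop:hub} and by \eqref{eq:efficient},
\begin{align*}
n(X)&=n(H)+\sum_i\big(n(S_i)-k_i\big)\ \le\ \sum_i\big(n(S_i)-K/36+4\big),\\
N(X)&\le\sum_i\big(N(S_i)+O(K)\big).
\end{align*}
Since $x,y\le1$, there is therefore an absolute constant $b$ such that
\[
Z(x,y)\ \ge\ \Big((y/2)^{bK}\,x^{4-K/36}\,W_K(y)\Big)^M .
\]
The left-hand side is finite, and $M$ can be arbitrarily large. So the expression in parentheses is at most $1$. Letting $y$ increase to $y_c$, we obtain with $c:=(2/y_0)^b$ that
\[
W_K(y_c)\ \le\ x^{-4}\big(c\,x^{1/36}\big)^K\ =\ x^{-4}q^K .
\]
Now let $q\le\frac12$. By \eqref{eq:efficient}, a marking at distance $r$ from the root has size larger than $r$. Hence
\[
\Gamma_r(x,y_c)\ \le\ \sum_{K>r}W_K(y_c)\ \le\ x^{-4}q^r .
\]
The sum of $\Gamma_r(x,y_c)$ over $r\ge1$ equals $\sum_N(N-1)Z_N(x)\,y_c^N$, so the susceptibility is finite. Finally, the dual graph has degree at most $5$, so a sphere with $N$ facets has a facet at distance at least $\log_5N-1$ from the root. Thus $Z_N(x)\,y_c^N$ is at most the sum of $\Gamma_r(x,y_c)$ over $r\ge\max(1,\log_5N-1)$, which is $O(N^{-\log_5(1/q)})$.
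\end{proof}

\begin{remark}
Equation \eqref{eq:tree} holds at every coupling, and it gives $G'=1+P'(G)\,G'$. At strong coupling $G'(y_c)$ is finite, so $P'(G(y_c))<1$. The tree of prime factors is thus subcritical there, whereas at weak coupling it is critical. If $P$ were analytic at $G(y_c)$, the implicit function theorem would continue $G$ beyond $y_c$. So at strong coupling $G(y_c)$ is the radius of convergence of $P$: The singularity of the partition function is caused by large primes, and not by large trees.
\end{remark}

\end{document}
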